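\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zf}{\textnormal{ZF}}
\newcommand{\zfc}{\textnormal{ZFC}}
\newcommand{\dc}{\textnormal{DC}}
\newcommand{\ad}{\textnormal{AD}}
\newcommand{\ch}{\textnormal{CH}}
\newcommand{\hyp}{\textnormal{H}}
\newcommand{\dom}{\textnormal{Dom}}
\newcommand{\ro}{\textnormal{ro}}
\newcommand{\rk}{\textnormal{rk}}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\baire}{{{}^\omega \omega}}
\newcommand{\nodes}{{{}^{<\omega}\omega}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}
\newcommand{\cat}{{}^\frown}

\title{Disjoint Projective Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

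\begin{document}

\begin{abstract}
Hathaway attached to each $a \in \baire$ a Baire class one function
$f_a$, and showed that if a $\Delta^1_{n+2}(c)$ function is disjoint
from $f_a$, then $a$ lies in the inner model $\mc{M}_n(c)$.
Assuming projective determinacy, we improve the conclusion to
$a \in \Delta^1_{n+2}(c)$, which is optimal.
We also show that $\ad$ implies that every function is disjoint from
only countably many $f_a$, and that this statement is consistent with
$\zf+\dc$ relative to $\zfc$ alone.
The last result refutes Hathaway's conjecture that an inaccessible
cardinal is needed.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
For $a \in \baire$, let $f_a : \baire \to \baire$ be the encoding
function of \cite{H1}, which we recall in Section~\ref{sec:enc}.
For $g : \baire \to \baire$, put
$$D_g := \{ a \in \baire : f_a \cap g = \emptyset \}.$$
A \emph{code} for a $\mathbf{\Delta}^1_n$ function is a real $c$ such
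that the graph of the function is $\Delta^1_n(c)$.
\end{definition}

\begin{definition}
$\hyp_2$ is the hypothesis that $\omega_1^{L[r]}$ is countable for
every real $r$. For $n \ge 3$, $\hyp_n$ is the hypothesis that all
$\mathbf{\Pi}^1_{n-1}$ games on $\omega$ are determined.
\end{definition}

The main theorem of \cite{H1} places $D_g$ inside any sufficiently
small model whose Hechler extensions compute $g$ correctly.
For a $\mathbf{\Delta}^1_n$ function $g$ with code $c$, it gives
$D_g \subseteq \Delta^1_1(c)$ if $n=1$, $D_g \subseteq L[c]$ if $n=2$,
and $D_g \subseteq \mc{M}_{n-2}(c)$ if $n \ge 3$
\cite[Theorem 5.3, Corollary 5.4]{H1}.

We will remove the inner models from these conclusions.
Our main theorem (Theorem~\ref{main}) says that if $n \ge 2$ and
$\hyp_n$ holds, then
$$f_a \cap g = \emptyset \ \Rightarrow\ a \in \Delta^1_n(c).$$
In fact, a single $\Delta^1_n(c)$ real computes every member of $D_g$.
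For the standard choice of the functions $f_a$, every $\Delta^1_n(c)$
real belongs to $D_g$ for some such $g$, so the bound cannot be lowered
(Corollary~\ref{exact}).
The proof uses a game on the integers, and the same game shows that
under $\ad$ all the sets $D_g$ are countable (Theorem~\ref{ad}).

We will then show that if only countability is wanted, large cardinals
can be removed as well. For the standard $f_a$, there is a c.c.c.\
extension of $L$ in which $D_g$ is countable for every $g$ definable
from reals and ordinals (Theorem~\ref{model}).

We work in $\zfc$, except in statements marked $\zf$.

\section{Related Results}

To our knowledge, the bounds quoted above are the best previously known
for projective functions. Under the appropriate large cardinal
hypothesis, the reals of $\mc{M}_{n-2}(c)$ are those which are
$\Delta^1_n(c)$ in a countable ordinal (see \cite{Steel}; here
$\mc{M}_0(c) = L[c]$). They include the complete $\Sigma^1_n(c)$ subset
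of $\omega$. So our bound is strictly smaller at every level $n \ge 2$.

Our hypotheses are close to those of \cite{H1}. For $n \ge 3$, $\hyp_n$
is equivalent to the existence of an $\omega_1$-iterable
$\mc{M}_{n-2}^\#(r)$ for every real $r$, by work of Neeman and Woodin
(see \cite{MSW}). The hypothesis $\hyp_2$ says that all the models
$L[c]$ meet the countability requirement of \cite[Theorem 5.3]{H1}.

The closest later work is Hathaway's sequel \cite{H2}; see also
\cite{FH}. There it is shown that every $D_g$ is countable in the
Solovay model and under $\ad^+$. Under $\ad^+$, moreover,
$D_g \subseteq L[Y]$ for each $\infty$-Borel code $Y$ for $g$.
Let $\Psi$ say that there is a family $\langle f'_a : a \in \baire\rangle$,
with $(a,x) \mapsto f'_a(x)$ Borel, such that no function is disjoint
from $f'_a$ for uncountably many $a$.
In \cite{H2} the perfect set property is shown to imply $\Psi$, using a
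different family suggested by a referee. Whether it suffices for the
family $f_a$ is left open; Proposition~\ref{psp} shows that it does.
Hathaway conjectures in \cite[Section 1]{H2} that $\zf+\dc+\Psi$ implies
that $\omega_1$ is inaccessible in every $L[r]$, and that this theory is
equiconsistent with an inaccessible cardinal even if $\Psi$ is
restricted to projective functions. Theorem~\ref{model} refutes these
conjectures.

Several of our tools are adapted from earlier ones.
The idea of alternately avoiding a set $A$ and coding with it is from
\cite{H1}, where Section~7 uses a game with real moves.
We reduce to integer moves by revealing a Hechler condition one bound at
a time, as in Game~1 of Miller \cite{Miller}.
Unfolding, the calculation of category quantifiers, and the use of scales
to find definable comeager sets follow Kechris's treatment of ordinary
category \cite{K73,K78}.
The rank analysis goes back to Baumgartner and Dordal \cite{BD}.
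The poset in Section~\ref{sec:model} combines Jensen--Solovay almost
disjoint coding with continuous reading of names (see \cite{HZ}).
Replacing the Levy collapse by a c.c.c.\ algebra made homogeneous through
amalgamation is an idea of Shelah \cite{Shelah}. We need only an easy
form of it, Lemma~\ref{homog}, which may well be folklore.

\section{The Encoding Function}\label{sec:enc}

\begin{definition}[\cite{H1}]\label{enc}
Let $a \in \baire$. Take an infinite $A_a \subseteq \omega$ which has the
Turing degree of $a$ and is computable from each of its infinite subsets.
Take $\eta_a : A_a \to \omega$ attaining every value infinitely often.
For $s \in \nodes$, obtain $f_a(s) \in \nodes$ by deleting the entries of
$s$ outside $A_a$ and applying $\eta_a$ to the others.
For $x \in \baire$, let
$$f_a(x) := \bigcup_{k} f_a(x \restriction k)$$
if this sequence is infinite. Otherwise pad it with zeros.
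\end{definition}

The padding convention plays no role in our upper bounds on $D_g$.
Theorems~\ref{ad} and~\ref{main} hold for all choices of $A_a$ and
$\eta_a$. Some other results concern the following natural choice.

\begin{definition}
Fix a computable bijection $u \mapsto \code{u}$ from $\nodes$ to $\omega$
and a computable $\theta : \omega \to \omega$ attaining every value
infinitely often. Let $\eta(\code{u}) := \theta(|u|)$.
The \emph{standard encoding} is given by
$$A_a := \{ \code{a \restriction l} : l \in \omega \},
\qquad \eta_a := \eta \restriction A_a.$$
\end{definition}

For the standard encoding, the sets $A_a$ are pairwise almost disjoint
and the map $(a,x) \mapsto f_a(x)$ is arithmetical.
The referee's argument in \cite{H2} adapts to it as follows.

\begin{proposition}[$\zf$]\label{psp}
For the standard encoding, no set $D_g$ has a nonempty perfect subset.
\end{proposition}
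\begin{proof}
Let $T$ be a perfect tree. Above each node of $T$ there is an infinite
antichain. So we can recursively pick $u_s \in T$ for $s \in \nodes$ such
that the nodes $u_{s \cat m}$, $m \in \omega$, are pairwise incompatible
proper extensions of $u_s$ with $\theta(|u_{s \cat m}|) = m$.
Let $x$ list the numbers $\code{u_s}$ for $s \ne \emptyset$, once each,
with each $s$ treated before its proper extensions.
Let $y := g(x)$ and $a := \bigcup_k u_{y \restriction k}$.
Then $u_s \sqsubseteq a$ iff $s \sqsubseteq y$, so $f_a(x) = y$.
Thus $a \in [T] - D_g$.
\end{proof}

\section{An Integer Game}

For $h : \nodes \to \omega$, write $s \sqsupseteq_h t$ if
$s \sqsupseteq t$ and $s(k) \ge h(s \restriction k)$ whenever
$|t| \le k < |s|$. The \emph{basic set} with \emph{stem} $t$ determined by
$h$ is
$$[t,h] := \{ x \in \baire : (\forall k \ge |t|)\
x \restriction k \sqsupseteq_h t \}.$$
If $[t,h]$ meets $[t',h']$ and $|t| \le |t'|$, then the intersection is
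$[t',\max(h,h')]$. So the basic sets generate a topology, the
\emph{Hechler topology}, which refines the usual one.
In $\baire$, the words \emph{open}, \emph{dense}, \emph{meager} and
\emph{Baire property} will refer to the Hechler topology.
Borel sets and limits refer to the usual one.

Basic sets with the same stem intersect, so any disjoint family of basic
sets is countable. A decreasing sequence of basic sets with stems of
unbounded length has the union of the stems in its intersection, so no
basic set is meager.

\begin{definition}
Let $R \subseteq \baire \times \baire$ and $U = [t,h]$.
In the game $\mc{G}(R,U)$, two players lengthen a stem, initially $t$.
They alternate \emph{turns}, Player I first.
A turn consists of one or more \emph{steps}.
In a step at the stem $s$:
\begin{itemize}
\item the waiting player names a bound $k \ge h(s)$;
\item the player whose turn it is picks $m \ge k$, replaces the stem by
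$s \cat m$, and announces whether the turn is over.
\end{itemize}
On ending her turn number $i = 0,1,\dots$, Player II also names a number
$w(i)$. A player whose turn never ends loses.
If all turns end and $x$ is the union of the stems, then Player II wins
iff $(x,w) \in R$.
For a function $g$, let $\mc{G}(g) := \mc{G}(g,[\emptyset,0])$.
\end{definition}

This is a game on $\omega$, so strategies are reals.
If $R$ is $\mathbf{\Pi}^1_k$ with $k \ge 1$, then so is the payoff set of
Player II.

\begin{lemma}[Main Lemma, $\zf$]\label{mainlemma}
If $\sigma$ is a winning strategy for Player II in $\mc{G}(g)$, then
$a \le_T \sigma$ for all $a \in D_g$.
\end{lemma}
\begin{proof}
Suppose $a \not\le_T \sigma$. An infinite set which is computably
enumerable in $\sigma$ has an infinite subset computable in $\sigma$, so
it is not included in $A_a$. In particular, $A_a$ is coinfinite.

We describe a play of Player I against $\sigma$.
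At any step of a turn of Player II, consider the set of numbers $m$ with
which $\sigma$ would answer the various bounds $k$.
It is infinite and computably enumerable in $\sigma$.
Player I names the least bound whose answer is outside $A_a$.

Each of his own turns has one step. In the first he picks the least legal
number outside $A_a$. In the turn after $w(i)$ is named, he picks the
least legal $m \in A_a$ with $\eta_a(m) = w(i)$.

Since $\sigma$ wins, all turns end and $g(x) = w$.
The entries of $x$ in $A_a$ are exactly those picked by Player I after his
first turn, so also $f_a(x) = w$. Hence $a \notin D_g$.
\end{proof}

\begin{lemma}[$\zf$]\label{strat}
Let $\sigma$ be a winning strategy in $\mc{G}(R,U)$.
There are a basic set $N \subseteq U$ and a nonempty Borel set
$C \subseteq N$, comeager in $N$, such that:
\begin{itemize}
\item if $\sigma$ is for Player I, then $C \cap \dom(R) = \emptyset$;
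\item if $\sigma$ is for Player II, then $R$ includes the graph of a Borel
function with domain $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $U = [t,h]$. Call the player not using $\sigma$ the \emph{opponent}.
A \emph{pause} is a position consistent with $\sigma$ at which a turn of
the opponent is about to begin. Fix an enumeration of the pauses.

Let $p$ be a pause, with stem $s_p$. If the opponent can bring the stem to
$s \sqsupseteq s_p$ without ending the coming turn, there is only one way
to do so; let $h_p(s)$ be the bound that $\sigma$ names next.
For other $s$ let $h_p(s) := h(s)$.
The stems the opponent can reach are exactly the
$s \sqsupseteq_{h_p} s_p$. Put $N_p := [s_p,h_p] \subseteq U$.

Call a pause $q$ a \emph{$j$-successor} of $p$ if it extends $p$ by one
turn of each player and, in case the opponent is Player II, she names $j$
on ending her turn. Let $O_{p,j}$ be the union of $\baire - N_p$ and the
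sets $N_q$ for $j$-successors $q$ of $p$. This set is open and Borel.

It is also dense. To see this, let $[s,h'] \subseteq N_p$, where we may
assume $h' \ge h_p$. Starting from $p$, the opponent can move to
$s \cat h'(s)$, end the turn (naming $j$ if required), and then name the
bounds given by $h'$. The turn of $\sigma$ must end, since $\sigma$ wins.
We reach a $j$-successor $q$ with $s_q \sqsupseteq_{h'} s$, and so $N_q$
meets $[s,h']$.

Fix a pause $p_0$ which precedes the opponent's first turn. Put
$$N := N_{p_0}, \qquad C := N \cap \bigcap_{p,j} O_{p,j}.$$
The usual construction of a point of $C$ needs no choice, because it can
be carried out within the countable family of basic sets
$[s,\max_{p \in F} h_p]$, where $F$ is a nonempty finite set of pauses.

Given $x \in C$ and $y \in \baire$, recursively let $p_{i+1}$ be the first
$y(i)$-successor of $p_i$ with $x \in N_{p_{i+1}}$.
These positions form a run according to $\sigma$ in which all turns end
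and the stems have union $x$.
If $\sigma$ is for Player I, then Player II has named $y$, so
$(x,y) \notin R$. As $y$ was arbitrary, $x \notin \dom(R)$.
If $\sigma$ is for Player II, then the sequence $w$ she names is a Borel
function of $x$ alone, and $(x,w) \in R$.
\end{proof}

\begin{theorem}[$\zf$]\label{ad}
Assume $\ad$. For every $g : \baire \to \baire$ there is a real which
computes all members of $D_g$. In particular, $D_g$ is countable.
\end{theorem}
\begin{proof}
Since $g$ is total, Lemma~\ref{strat} shows that Player I has no winning
strategy in $\mc{G}(g)$. So Player II has one, and Lemma~\ref{mainlemma}
applies.
\end{proof}

\section{Category Computations}

In view of the Main Lemma, we want a simply definable winning strategy in
$\mc{G}(g)$. This section contains the three lemmas needed to build it.
Throughout the section, fix $n \ge 2$ and assume $\hyp_n$.

\begin{lemma}\label{unif}
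If $R \subseteq \baire \times \baire$ is $\mathbf{\Sigma}^1_n$, then $R$
includes the graph of a Borel function defined on a Borel set $B$ such
that $\dom(R) - B$ is meager.
In particular, $\mathbf{\Sigma}^1_n$ sets have the Baire property.
\end{lemma}
\begin{proof}
By merging the existential witness into the second coordinate, we may
assume that $R$ is $\mathbf{\Pi}^1_{n-1}$.

If $n \ge 3$, all the games $\mc{G}(R,U)$ are determined.
Take a maximal disjoint family of basic sets $N$ which satisfy one of the
two conclusions of Lemma~\ref{strat}. It is countable and its union is
dense. The union of the functions given by the second conclusion is as
required.

If $n = 2$, let $R$ be $\Pi^1_1(r)$, and let $\mbb{H}$ be the poset of
basic sets of $L[r]$ under inclusion. In $L[r]$ it has $\omega_1^{L[r]}$
maximal antichains, each countable. By $\Pi^1_1$ absoluteness, each of
them still has dense union when interpreted in $V$.
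By $\hyp_2$, the intersection $C$ of these unions is a comeager Borel set.
Each $x \in C$ is the generic real of the $L[r]$-generic filter
$G_x := \{ U \in \mbb{H} : x \in U\}$.
In $L[r]$, take a name $\dot w$ for a real which is forced to satisfy
$R(\dot x,\dot w)$ if any real does. Let
$$B := \{ x \in C : L[r][x] \models (\exists w)\, R(x,w) \}.$$
By the forcing theorem, $B$ and the map $x \mapsto \dot w^{G_x}$ are
Borel. By Shoenfield absoluteness, $B = C \cap \dom(R)$ and
$R(x,\dot w^{G_x})$ holds for $x \in B$.
\end{proof}

We use two kinds of codes.
A \emph{comeager code} is a real $d$ listing pairs $(t_{ij},h_{ij})$ such
that $\bigcup_j [t_{ij},h_{ij}]$ is dense for each $i$. It codes
$C_d := \bigcap_i \bigcup_j [t_{ij},h_{ij}]$.
Being a comeager code is $\Pi^1_1$, and $x \in C_d$ is arithmetical in
$(x,d)$. Since disjoint families of basic sets are countable, every
comeager set includes some $C_d$.
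We also fix a $\Pi^1_1$ set of \emph{function codes} $e$ for all the Borel
functions $F_e : \baire \to \baire$, such that on these codes the relation
$F_e(x) = w$ agrees with a $\Sigma^1_1$ relation.

Given a basic set $U$ and $R \subseteq \baire \times \baire$, say that
$(d,e)$ \emph{verifies $R$ on $U$} if $d$ is a comeager code, $e$ is a
function code, and
$$(\forall x,w)\, [\, x \in U \cap C_d \wedge F_e(x) = w
\Rightarrow R(x,w) \,].$$
If $R$ is $\Pi^1_{n-1}$ in some parameters, then this statement is
$\Pi^1_{n-1}$ in $d$, $e$, $U$ and those parameters, uniformly.
For such $R$, Lemma~\ref{unif} shows that $\dom(R)$ is comeager in $U$ iff
some pair verifies $R$ on $U$.

\begin{definition}
For $t \in \nodes$, the expression $(\forall^*_t x)\, P(x)$ means that
$\{x : P(x)\}$ is comeager in $[t,h]$ for some $h$.
\end{definition}

\begin{lemma}\label{quant}
If $P(x,z)$ is $\Delta^1_n(c)$, where $z$ is a tuple of reals and
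integers, then $(\forall^*_t x)\, P(x,z)$ is a $\Delta^1_n(c)$ relation of
$(t,z)$.
\end{lemma}
\begin{proof}
Write $P(x,z)$ as $(\exists w)\, R_z(x,w)$ with $R$ in $\Pi^1_{n-1}(c)$.
Then $(\forall^*_t x)\, P(x,z)$ holds iff there are $h,d,e$ such that
$(d,e)$ verifies $R_z$ on $[t,h]$. This is $\Sigma^1_n(c)$.
The same argument applies to $\neg P$.

By the Baire property, $(\forall^*_t x)\, P(x,z)$ fails iff every $[t,h]$
has a basic subset in which $\neg P(\cdot,z)$ is comeager.
Equivalently, for every $h$ there is $s \sqsupseteq_h t$ with
$(\forall^*_s x)\, \neg P(x,z)$.
This holds iff there is $S \subseteq \nodes$ such that
$$(\forall s \in S)(\forall^*_s x)\, \neg P(x,z)
\quad\mbox{and}\quad
(\forall h)(\exists s \in S)\, s \sqsupseteq_h t.$$
The first clause is $\Sigma^1_n(c)$ and the second is $\Pi^1_1$.
Since $n \ge 2$, the failure is $\Sigma^1_n(c)$ as well.
\end{proof}

The analogue of the next lemma for ordinary category is usually derived
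from the Kuratowski--Ulam theorem. That theorem is not available for the
Hechler topology, so we use boundedness instead.

\begin{lemma}\label{const}
Let $\rho$ map $\baire$ into the ordinals, and suppose the relation
$\rho(x) \le \rho(y)$ is $\mathbf{\Delta}^1_n$.
Then every basic set $U$ has a basic subset in which some fiber of $\rho$
is comeager.
\end{lemma}
\begin{proof}
Suppose not. The fibers have the Baire property, so each is meager in $U$.
Let $\xi$ be least such that $Y := \{x \in U : \rho(x) < \xi\}$ is
nonmeager. For each $x \in Y$, the set $\{y : \rho(x) < \rho(y)\}$ is then
comeager in $U$.

Write $\rho(x) < \rho(y)$ as $(\exists w)\, R_x(y,w)$ with $R$ in
$\mathbf{\Pi}^1_{n-1}$.
The relation ``$(d,e)$ verifies $R_x$ on $U$'' between $x$ and $(d,e)$ is
$\mathbf{\Pi}^1_{n-1}$, and its domain includes $Y$.
Applying Lemma~\ref{unif} to it, we get a nonmeager Borel set
$B \subseteq U$ and a Borel assignment of comeager codes $d(x)$ to the
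$x \in B$ such that
$$x \in B \wedge y \in U \cap C_{d(x)} \ \Rightarrow\ \rho(x) < \rho(y).$$
Let $x \lhd y$ iff $x,y \in B$ and $y \in C_{d(x)}$.
This relation is Borel and well-founded.
Every analytic well-founded relation on a Polish space has countable rank
\cite[Theorem 31.1]{K95}.
But $B$ is nonmeager, so we can recursively pick
$$x_\alpha \in B \cap \bigcap_{\beta < \alpha} C_{d(x_\beta)}
\qquad (\alpha < \omega_1).$$
Then $x_\beta \lhd x_\alpha$ whenever $\beta < \alpha < \omega_1$, a
contradiction.
\end{proof}

\section{Main Theorem}

We need two classical facts. The first is the scale property
\cite[Sections 4E and 6C]{Mos}: under $\mathbf{\Delta}^1_{2k}$ determinacy
(no assumption if $k=0$), the classes $\Pi^1_{2k+1}(c)$ and
$\Sigma^1_{2k+2}(c)$ are scaled.
Assume $\hyp_n$, apply this to the graph of a $\Delta^1_n(c)$ function $g$,
and evaluate the norms at $(x,g(x))$.
We obtain maps $\rho_i$ from $\baire$ to the ordinals such that:
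\begin{itemize}
\item[(S1)] $\rho_i(x) \le \rho_i(y)$ is a $\Delta^1_n(c)$ relation of
$(i,x,y)$;
\item[(S2)] if $x_j \to x$, $g(x_j) \to w$, and each sequence
$\langle \rho_i(x_j) : j \in \omega \rangle$ is eventually constant, then
$g(x) = w$.
\end{itemize}
The second is the Stage Comparison Theorem \cite[2A.2]{Ind}.
We use this case of it: if every integer eventually enters a positive
induction which is arithmetical in $Z$, then the relation ``$p$ enters
strictly before $q$'' is $\Delta^1_1(Z)$.

\begin{theorem}[Main Theorem]\label{main}
Let $n \ge 2$ and assume $\hyp_n$.
Let $g : \baire \to \baire$ be $\Delta^1_n(c)$.
Then Player II has a winning strategy $\sigma \in \Delta^1_n(c)$ in
$\mc{G}(g)$. Consequently, for all $a \in \baire$,
$$f_a \cap g = \emptyset \ \Rightarrow\ a \le_T \sigma
\ \Rightarrow\ a \in \Delta^1_n(c).$$
\end{theorem}
\begin{proof}
Fix maps $\rho_i$ as above. Define equivalence relations
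$$x \mathrel{E_i} y \ :\Leftrightarrow\ (\forall l \le i)\,
[\, g(x)(l) = g(y)(l) \wedge \rho_l(x) = \rho_l(y) \,].$$
They are $\Delta^1_n(c)$ uniformly in $i$, and $E_{i+1}$ refines $E_i$.
Let $S_i$ be the set of $t \in \nodes$ for which some $E_i$-class $K$
satisfies $(\forall^*_t x)\, x \in K$.
This class is unique, because two basic sets with stem $t$ meet in a basic
set. Call it $K_i(t)$, and let $v(i,t)$ be the common value of $g(x)(i)$
for $x \in K_i(t)$. Put
$$Z := \{ (i,s,t) : s,t \in S_i \mbox{ and } K_i(s) = K_i(t) \}.$$

We first check that these objects are $\Delta^1_n(c)$.
The set of $x$ satisfying $(\forall^*_t y)\, x \mathrel{E_i} y$ is
$K_i(t)$ if $t \in S_i$, and is empty otherwise. Therefore
$$(i,s,t) \in Z \ \Leftrightarrow\
(\forall^*_s x)(\forall^*_t y)\ x \mathrel{E_i} y.$$
Two applications of Lemma~\ref{quant} give $Z \in \Delta^1_n(c)$.
Next, $t \in S_i$ iff $(i,t,t) \in Z$. For such $t$, we have $v(i,t) = m$
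iff $(\forall^*_t x)\, g(x)(i) = m$. So the graph of $v$ is
$\Delta^1_n(c)$.

If $K$ is comeager in $[s,h]$, then it is comeager in $[s \cat m,h]$ for
all $m \ge h(s)$. Hence we may define $h^*(s)$ as the least $k$ such that
$$(\forall i \le |s|)(\forall m \ge k)\,
[\, s \in S_i \Rightarrow (i,s,s \cat m) \in Z \,].$$
The function $h^*$ is arithmetical in $Z$.

Now we rank the nodes as in \cite[Section 4]{H1}.
Let $\rk_i(t) = 0$ iff $t \in S_i$.
For $\alpha > 0$, a node $t$ with no smaller rank gets
$\rk_i(t) = \alpha$ if $\rk_i(t \cat m) < \alpha$ for infinitely many $m$.
We claim that every node is ranked.
An unranked node has only finitely many ranked immediate successors.
So if $t$ were unranked, there would be an $h$ such that no
$s \sqsupseteq_h t$ is in $S_i$.
But apply Lemma~\ref{const} successively to the maps $\rho_l$ and
$x \mapsto g(x)(l)$ for $l \le i$.
This gives a basic subset of $[t,h]$ in which one $E_i$-class is comeager.
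Its stem $s$ is in $S_i$ and satisfies $s \sqsupseteq_h t$, which proves
the claim.
By stage comparison, $\rk_i(s) < \rk_i(t)$ is a $\Delta^1_1(Z)$ relation
of $(i,s,t)$.

Let $\sigma$ be the following strategy, where $s$ is the current stem.
\begin{itemize}
\item During a turn of Player I, name the bound $h^*(s)$.
\item During turn $i$ of Player II, given the bound $k$, pick the least
$m \ge \max(k,h^*(s))$ such that either $s \in S_i$ or
$\rk_i(s \cat m) < \rk_i(s)$.
End the turn iff $s \cat m \in S_i$, and in that case name
$w(i) := v(i,s \cat m)$.
\end{itemize}
This strategy is hyperarithmetical in $Z$ and the graph of $v$, so it is
$\Delta^1_n(c)$.

Consider a run according to $\sigma$. During turn $i$ of Player II we have
$|s| \ge i$. If the turn begins in $S_i$, it ends after one step by the
definition of $h^*$. Otherwise the rank drops at each step until $S_i$ is
reached. So her turns all end, and we may assume that those of Player I do
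too. Let $(x,w)$ be the outcome, and let $t_i \in S_i$ be the stem at the
end of her turn $i$.

Every step of the run respects $h^*$. By induction on length, every $s$
with $t_i \sqsubseteq s \sqsubseteq x$ therefore has $s \in S_i$ and
$K_i(s) = K_i(t_i)$.
For $j \ge i$, the classes $K_j(t_j)$ and $K_i(t_j)$ intersect, so
$$K_j(t_j) \subseteq K_i(t_j) = K_i(t_i).$$
Pick $x_j \in K_j(t_j)$ extending $t_j$. Then $x_j \to x$, and for all
$j \ge i$ we have $g(x_j)(i) = w(i)$ and $\rho_i(x_j) = \rho_i(x_i)$.
By (S2), $g(x) = w$. Thus $\sigma$ is winning, and Lemma~\ref{mainlemma}
finishes the proof.
\end{proof}

In the terminology of \cite{H1}, the theorem gives a morphism from
$\mc{D}_{\mathbf{\Delta}^1_n}$ to
$\langle \baire,\baire,\le_{\Delta^1_n} \rangle$.
The ordering cannot be made smaller for these maps:

\begin{cor}\label{exact}
Let $n \ge 2$, assume $\hyp_n$, and use the standard encoding.
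Then $a \in \Delta^1_n(c)$ iff some $\Delta^1_n(c)$ function is disjoint
from $f_a$.
\end{cor}
\begin{proof}
If $a \in \Delta^1_n(c)$, use $g(x)(i) := f_a(x)(i) + 1$.
The converse is Theorem~\ref{main}.
\end{proof}

The same choice of $g$ shows that no other family for which
$(a,x) \mapsto f_a(x)$ is $\Delta^1_n$ can give a better bound.

\section{Necessity of Hypotheses}

Theorem~\ref{main} implies that $D_g$ is countable.
This is not provable in $\zfc$, since under $V=L$ it fails for a
$\mathbf{\Delta}^1_2$ function \cite[Section 4]{H2}.
Question~6.1 of \cite{H1} asks whether $\zfc$ proves countability for all
projective $g$ if the $f_a$ may be replaced by arbitrary projective
functions, with no uniformity in $a$.
The answer is no. The model of Harrington \cite{Har} used in
\cite[Section 6]{H1} for the uniform question satisfies the hypothesis
below, and a variant of the argument given there applies.

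\begin{proposition}
Suppose $2^\omega > \omega_1$ is regular and $\prec$ is a projective
wellordering of $\baire$ of type $2^\omega$.
Given any projective functions $f'_a : \baire \to \baire$ for
$a \in \baire$, some projective $g$ is disjoint from $f'_a$ for
uncountably many $a$.
\end{proposition}
\begin{proof}
Fix $n$ and a set $X$ of size $\omega_1$ such that $f'_a$ is
$\mathbf{\Sigma}^1_n$ for all $a \in X$.
Let $W \subseteq (\baire)^3$ be a universal $\mathbf{\Sigma}^1_n$ set.
By regularity, there is $b$ such that each $f'_a$ with $a \in X$ is a
section $W_e$ with $e \prec b$.
Say that $x$ \emph{excludes} $y$ if, for some $e \prec b$, $y$ is the
unique real with $(e,x,y) \in W$.
Each $x$ excludes fewer than $2^\omega$ reals.
Let $g(x)$ be the $\prec$-least real which $x$ does not exclude.
Then $g$ is projective and is disjoint from $f'_a$ for all $a \in X$.
\end{proof}

\section{A Model Without Large Cardinals}\label{sec:model}

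Although the countability of the sets $D_g$ needs some hypothesis, we now
show that it has no large cardinal strength.
This section uses the standard encoding.
Given an uncountable set $X$, we will add a real $x$ such that the values
$f_a(x)$ for $a \in X$ exhaust the reals \emph{of the extension}.
Homogeneity will then trap $g(x)$ among these values.

\begin{lemma}\label{onto}
Assume $\ch$ and let $X \subseteq \baire$ be uncountable.
There are a $\sigma$-centered poset $\mbb{Q}$ of size at most $\omega_1$
and a name $\dot x$ for a real such that $\mbb{Q}$ forces
$$\baire = \{ f_a(\dot x) : a \in \check X \}.$$
\end{lemma}
\begin{proof}
Let $b$ be a condensation point of $X$ in the usual topology, and put
$\Omega := \omega - A_b$.
If $t \in {}^{<\omega}\Omega$, then $f_a(t) = \emptyset$ for all $a$
sufficiently close to $b$, and so for uncountably many $a \in X$.
By $\ch$ there are $\omega_1$ pairs $(t,\varphi)$ with
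$t \in {}^{<\omega}\Omega$ and $\varphi : {}^{<\omega}\Omega \to \nodes$.
Assign to them distinct reals $a(t,\varphi) \in X - \{b\}$ with
$f_{a(t,\varphi)}(t) = \emptyset$.
Let $X'$ be the set of these reals, and write $\varphi_a := \varphi$ when
$a = a(t,\varphi)$.

For $a \in X'$ and $s \in {}^{<\omega}\Omega$, let
$$J_a(s) := \{ m \in A_a \cap \Omega :
f_a(s) \cat \eta(m) \not\sqsubseteq \varphi_a(s) \}.$$
Let $I_s$ be the ideal on $\Omega$ generated by the finite sets and the
sets $J_a(s)$ for $a \in X'$.
It is proper, because the sets $A_a \cap \Omega$ form an infinite almost
disjoint family of infinite sets. Moreover,
\begin{equation}\label{pos}
f_a(s) \cat j \sqsubseteq \varphi_a(s) \ \Rightarrow\
\{ m \in A_a \cap \Omega : \eta(m) = j \} \notin I_s.
\end{equation}
Indeed, the set on the right is infinite, disjoint from $J_a(s)$, and
almost disjoint from $J_{a'}(s)$ for $a' \ne a$.

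Let $\mbb{Q}$ consist of the trees $T \subseteq {}^{<\omega}\Omega$ having
a node $t$, the stem, which is comparable with all nodes of $T$ and
satisfies
$$t \sqsubseteq s \in T \ \Rightarrow\
\{ m \in \Omega : s \cat m \notin T \} \in I_s.$$
Order $\mbb{Q}$ by inclusion. Finitely many conditions with the same stem
intersect in a condition, so $\mbb{Q}$ is $\sigma$-centered.
Let $\dot x$ name the union of the stems in the generic filter.

Let $\dot y$ name an element of $\baire$, and let $T$ be a condition with
stem $t$. We must find $a \in X$ and $T' \le T$ forcing
$f_a(\dot x) = \dot y$.
For $s \in {}^{<\omega}\Omega$, let $\varphi(s)$ be the longest $u$ with
$|u| \le |s|$ such that some condition with stem $s$ forces
$u \sqsubseteq \dot y$.
This is well defined because conditions with the same stem are compatible.
Restricting a condition which witnesses the value $\varphi(s)$ to each of
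its nodes $s \cat m$, we see that
$$M(s) := \{ m \in \Omega :
\varphi(s) \not\sqsubseteq \varphi(s \cat m) \} \in I_s.$$
Let $a := a(t,\varphi)$. Obtain $T' \le T$ by removing, at each
$s \sqsupseteq t$, the nodes $s \cat m$ with $m \in M(s) \cup J_a(s)$,
together with their extensions. Then
\begin{equation}\label{inv}
t \sqsubseteq s \in T' \ \Rightarrow\ f_a(s) \sqsubseteq \varphi(s).
\end{equation}
This holds at $t$ because $f_a(t) = \emptyset$.
If it holds at $s$ and $s \cat m \in T'$, then
$f_a(s \cat m) \sqsubseteq \varphi(s)$ because $m \notin J_a(s)$, and
$\varphi(s) \sqsubseteq \varphi(s \cat m)$ because $m \notin M(s)$.

Next, let $W \le T'$ have stem $s_0$, and put $l := |f_a(s_0)|$.
We claim that some extension of $W$ has a stem $s'$ with $|f_a(s')| > l$.
Take $W' \le W$ deciding $\dot y \restriction (l+1)$, with a stem $s$ of
length greater than $l$. Then $|\varphi(s)| > l$.
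If $|f_a(s)| > l$ we are done.
Otherwise, \eqref{inv} gives $f_a(s) \cat j \sqsubseteq \varphi(s)$ for
$j = \varphi(s)(l)$.
By \eqref{pos} there is $m \in A_a$ with $s \cat m \in W'$, and we restrict
$W'$ to $s' := s \cat m$.

Finally, by \eqref{inv}, any condition below $T'$ with stem $s$ has an
extension with the same stem which forces $f_a(s) \sqsubseteq \dot y$.
So $T'$ forces that arbitrarily long initial segments of $\dot y$ have the
form $f_a(\dot x \restriction k)$.
That is, $T'$ forces $f_a(\dot x) = \dot y$.
\end{proof}

Now assume GCH. Build a finite support iteration
$\langle \mbb{P}_\alpha, \dot{\mbb{Q}}_\alpha : \alpha < \omega_2 \rangle$
of $\sigma$-centered posets of size at most $\omega_1$, with limit
$\mbb{P}$.
Let $\mbb{B}_\alpha := \ro(\mbb{P}_\alpha)$ and $\mbb{B} := \ro(\mbb{P})$,
regarded as an increasing chain of complete subalgebras.
By the c.c.c., $\mbb{B} = \bigcup_{\alpha < \omega_2} \mbb{B}_\alpha$.
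Each $\mbb{B}_\alpha$ has size at most $\omega_1$, forces $\ch$, and has at
most $\omega_2$ nice names for subsets of $\omega_1$.
So the usual bookkeeping lets us arrange the following for every
$\alpha < \omega_2$.
\begin{itemize}
\item[(B1)] If $\dot{\mbb{R}}$ is a $\mbb{B}_\alpha$-name for a
$\sigma$-centered poset of size at most $\omega_1$, then for unboundedly
many $\gamma$ it is forced that $\dot{\mbb{Q}}_\gamma \cong \dot{\mbb{R}}$.
\item[(B2)] If $\dot X$ is a $\mbb{B}_\alpha$-name for an uncountable set
of reals, then for some $\gamma \ge \alpha$, $\dot{\mbb{Q}}_\gamma$ names a
poset obtained by applying Lemma~\ref{onto} to $\dot X$ in
$V^{\mbb{B}_\gamma}$.
\end{itemize}

\begin{lemma}\label{homog}
If $\delta < \omega_2$ and $b \in \mbb{B} - \mbb{B}_\delta$, then some
automorphism of $\mbb{B}$ fixes $\mbb{B}_\delta$ pointwise and moves $b$.
\end{lemma}
\begin{proof}
Call a complete embedding $e : \mbb{B}_\alpha \to \mbb{B}_\beta$ \emph{good}
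if $\mbb{B}_\alpha$ forces that the quotient
$\mbb{B}_\beta / e[\dot G_\alpha]$ is $\sigma$-centered.
Automorphisms of $\mbb{B}_\alpha$ are good.
So are the inclusions, since a finite support iteration of
$\sigma$-centered posets of length less than $(2^\omega)^+$ is
$\sigma$-centered (see \cite{Tall}).

\emph{Step 1: for each good $e : \mbb{B}_\alpha \to \mbb{B}_\beta$, there
are $\gamma \ge \alpha,\beta$ and a good
$e' : \mbb{B}_\beta \to \mbb{B}_{\gamma+1}$ such that $e' \circ e$ is the
identity on $\mbb{B}_\alpha$.}
Let $\dot{\mbb{R}}$ name the quotient forcing of $e$.
There is an isomorphism
$\mbb{B}_\beta \cong \ro(\mbb{B}_\alpha * \dot{\mbb{R}})$ which turns $e$
into the canonical embedding.
Take $\gamma \ge \alpha,\beta$ as in (B1), and let $\dot{\mbb{S}}$ name the
quotient forcing of the inclusion
$\mbb{B}_\alpha \subseteq \mbb{B}_\gamma$.
Since $\dot{\mbb{R}}$ is a $\mbb{B}_\alpha$-name,
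\begin{equation}\label{prod}
\mbb{B}_{\gamma+1} \cong
\ro(\mbb{B}_\alpha * (\dot{\mbb{S}} \times \dot{\mbb{R}})),
\end{equation}
with $\mbb{B}_\gamma$ corresponding to $\mbb{B}_\alpha * \dot{\mbb{S}}$.
Let $e'$ be the embedding given by $\mbb{B}_\alpha * \dot{\mbb{R}}$.
Its quotient is equivalent to $\dot{\mbb{S}}$, which remains
$\sigma$-centered after forcing with $\dot{\mbb{R}}$.

\emph{Step 2: every good embedding $e_0$ extends to an automorphism of
$\mbb{B}$.}
Repeating Step~1 gives good maps
$e_k : \mbb{B}_{\alpha_k} \to \mbb{B}_{\alpha_{k+1}}$, with
$\alpha_{k+2} > \alpha_k,\alpha_{k+1}$, such that each $e_{k+1} \circ e_k$
is the identity.
Then $e_{k+2}$ extends $e_k$, because
$e_{k+2}(z) = e_{k+2}(e_{k+1}(e_k(z))) = e_k(z)$ for
$z \in \mbb{B}_{\alpha_k}$.
So $\bigcup_k e_{2k}$ is an automorphism of $\bigcup_k \mbb{B}_{\alpha_k}$,
with inverse $\bigcup_k e_{2k+1}$.
As supports are finite, this algebra is dense in $\mbb{B}_\lambda$ for
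$\lambda := \sup_k \alpha_k$. The automorphism therefore extends uniquely
to $\mbb{B}_\lambda$.
The result is again good, so we can repeat the process, taking unions and
passing to the completion at limit stages.
After $\omega_2$ stages we have an automorphism of $\mbb{B}$.

\emph{Step 3: moving $b$.}
Fix $\beta > \delta$ with $b \in \mbb{B}_\beta$.
Apply Step~1 to the inclusion $\mbb{B}_\delta \subseteq \mbb{B}_\beta$.
The resulting $e'$ fixes $\mbb{B}_\delta$ pointwise.
Since $b \notin \mbb{B}_\delta$, some nonzero $u \in \mbb{B}_\delta$ forces
that both $b$ and $-b$ are nonzero modulo $\dot G_\delta$.
In \eqref{prod}, take the condition consisting of $u$, the class of $-b$ in
$\dot{\mbb{S}}$, and the class of $b$ in $\dot{\mbb{R}}$.
It lies below both $-b$ and $e'(b)$, so $e'(b) \ne b$.
Now extend $e'$ by Step~2.
\end{proof}

\begin{theorem}\label{model}
Assume \textnormal{GCH}, and let $G$ be generic for the c.c.c.\ algebra
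$\mbb{B}$. In $V[G]$, the set $D_g$ is countable for every
$g : \baire \to \baire$ which is definable from reals and ordinals.
Consequently, if $\zfc$ is consistent, then so is
$$\zf + \dc + \omega_1 = \omega_1^L +
(\forall g : \baire \to \baire)\ D_g \mbox{ is countable}.$$
\end{theorem}
\begin{proof}
The Boolean value of a statement whose parameters are
$\mbb{B}_\delta$-names is fixed by every automorphism which fixes
$\mbb{B}_\delta$ pointwise. By Lemma~\ref{homog}, it lies in
$\mbb{B}_\delta$.
Hence a real which is definable in $V[G]$ from parameters in $V[G_\delta]$
belongs to $V[G_\delta]$.

Let $g$ be definable in $V[G]$ from a real $c$ and ordinals, and suppose
$X \subseteq D_g$ has size $\omega_1$.
By the c.c.c., $X$ and $c$ belong to $V[G_\alpha]$ for some
$\alpha < \omega_2$.
By (B2), there are $\gamma \ge \alpha$ and $x \in V[G_{\gamma+1}]$ such
that
$$\baire \cap V[G_{\gamma+1}] = \{ f_a(x) : a \in X \}.$$
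The real $g(x)$ is definable from $c$, $x$ and ordinals, so it lies in
$V[G_{\gamma+1}]$. Thus $g(x) = f_a(x)$ for some $a \in X$, contradicting
$X \subseteq D_g$.

For the last statement, start with $V = L$ and pass to the inner model
$L(\baire)$ of $V[G]$. It satisfies $\zf+\dc$, and its $\omega_1$ is
$\omega_1^L$. Each function $g$ in it is definable in $V[G]$ from a real
and ordinals. The set $D_g$ is the same in both models, and an enumeration
of it in $V[G]$ is coded by a real. So $D_g$ is countable in $L(\baire)$.
\end{proof}

In particular, $\zf+\dc+\Psi$ is equiconsistent with $\zfc$.
Since the perfect set property fails when $\omega_1 = \omega_1^L$, it also
follows that $\Psi$ is strictly weaker than the perfect set property over
$\zf+\dc$.

\end{document}
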